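\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\VV}{\mathcal V}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\Diff}{\operatorname{Diff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bounded geometry and Lie structures at infinity]
{A short proof that manifolds with a Lie structure at infinity have
bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie structure at infinity describes the ends of an open manifold by
means of a Lie algebra of vector fields on a compactification. Ammann,
Lauter, and Nistor showed that the associated metrics have bounded
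geometry under either of two extension hypotheses. Bui removed these
hypotheses by using the integrability of the underlying Lie algebroid.
We give an elementary proof of the unconditional theorem, with an
explicit lower bound for the injectivity radius. If the exponential map
identified two short vectors, Brouwer's fixed point theorem would
produce a short closed orbit of a vector field that is smooth on the
compactification, and a simple estimate excludes such orbits. We also
include proofs of completeness, of the curvature bounds, and of the
fact that the Lie algebra generates the geometric operators.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Sobolev embeddings and uniform elliptic estimates carry over from
compact manifolds to manifolds of \emph{bounded geometry}. These are
the complete Riemannian manifolds with positive injectivity radius
whose curvature tensor $R$ is bounded together with each of its
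covariant derivatives. In \cite{ALN}, Ammann, Lauter, and Nistor
studied these properties for manifolds with a Lie structure at infinity
(Definition~\ref{def.lie}), a class that includes manifolds with
cylindrical, asymptotically Euclidean, and conformally compact ends.
The purpose of this paper is to give a short, self-contained proof of
their main results in the following form.

\begin{theorem}\label{thm.main}
Let $(M_0,g)$ be a Riemannian manifold with a Lie structure at infinity
$(M,\VV)$, where $\VV=\Gamma(A)$. Then:
\begin{enumerate}[\rm (i)]
\item The Levi-Civita connection extends to an $A^*$-valued connection
on $A$. Every $\nabla^kR$ extends to a smooth tensor on $A$ and is
bounded.
\item $(M_0,g)$ is complete.
\item $(M_0,g)$ has positive injectivity radius.
\item The operators $d$ and $d^*$, the Hodge Laplacian, and all
generalized Dirac operators are generated by $\VV$.
\end{enumerate}
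In particular, $(M_0,g)$ has bounded geometry.
\end{theorem}

The difficult part is (iii). It is Conjecture~4.11 of \cite{ALN} (we
use the numbering of the journal version). It is proved there in two
cases and by two different methods: Theorem~4.14 assumes an extension
property for closed $1$-forms, and Theorem~4.17 assumes one for
coordinate vector fields. Bui \cite{Bui} proved (iii) in general. His
proof starts from the theorem of Debord \cite{Debord} (see also Crainic
and Fernandes \cite{CF}) that almost injective Lie algebroids are
integrable. He extends that theorem to manifolds with corners, and then
lifts short geodesic loops to the resulting groupoid.

A direct approach was proposed earlier by Antonini, De Philippis, and
Gigli \cite{ADG}. It uses the \emph{period bounding lemma}, by which
the non-constant periodic orbits of a compactly supported smooth vector
field cannot have arbitrarily small periods \cite{Ozols,Yorke}. Applied
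to the geodesic flow on the sphere bundle of $A$, the lemma bounds the
lengths of smoothly closed geodesics from below. To estimate the
injectivity radius in this way, however, one also needs a bound for
geodesic loops with a corner. These are not periodic orbits of the
geodesic flow, and the proof of \cite[Theorem~5.3]{ADG} does not treat
them. On open manifolds the distinction matters.

\begin{example}\label{ex.cusp}
The metric $dt^2+e^{-2t}d\theta^2$ on $\RR\times S^1$ is complete and
has curvature $-1$. It has no closed geodesics, because $e^{-t}$ is a
strictly convex function. Its injectivity radius is nevertheless zero,
because the circles $\{t\}\times S^1$ are not contractible and become
arbitrarily short.
\end{example}

We also use a period bound, but we apply it to the vector fields in
$\VV$ themselves. On a ball of fixed size in $T_pM_0$, suitable fields
from $\VV$ pull back under $\exp_p$ to almost constant fields. By
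Brouwer's theorem, any two points near the origin are joined by an
integral curve of one of these fields. If the two points have the same
image, the curve projects to a short closed orbit, which must be
constant.

The idea of proving injectivity by joining two points with such an
integral curve is not new. Stovall and Street use it for canonical
coordinates of the first kind \cite[Proposition~9.22]{SS}, where it
rests on regularity estimates for the pulled-back fields and on a
quantitative inverse function theorem. Our simplification is to apply
the idea to the Riemannian exponential map itself, and to find the
curve by Brouwer's theorem, which requires no estimate on the
derivatives of the pulled-back fields. Apart from Brouwer's theorem,
the proof of (iii) uses only the Hopf--Rinow theorem, the Jacobi
equation, and basic facts on ordinary differential equations. It needs
no groupoid, no extension of the geodesic flow to the boundary, and
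neither Rauch's theorem nor Klingenberg's lemma. The period bound is
proved where it is used.

The paper is arranged as follows. Section~\ref{sec.lie} fixes the
definitions. Section~\ref{sec.geom} proves (i)--(iii); the new argument
occupies Subsections~\ref{ss.ext} and~\ref{ss.inj}.
Section~\ref{sec.op} proves (iv). The proofs of (i) and (iv) are
essentially those of \cite{ALN}, with local formulas in place of
connections on principal bundles, and (ii) follows by the standard
argument with a proper Lipschitz function.

\section{Lie structures at infinity}\label{sec.lie}

This section recalls the setting of \cite{ALN}.

\subsection{Definition}
Let $M$ be a compact manifold with corners, with interior $M_0$. As in
\cite{ALN}, it is understood that every hyperface $H$ has a defining
function. This is a smooth function $x_H\ge0$ with zero set $H$ whose
differential vanishes nowhere on $H$. We may assume that $M$ is
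connected, since it has finitely many components.

\begin{definition}\label{def.lie}
Let $\VV$ be a Lie algebra of smooth vector fields on $M$, all tangent
to the faces. Suppose that there are a vector bundle $A\to M$ and a
bundle map $A\to TM$ that is an isomorphism over $M_0$ and identifies
$\Gamma(A)$ with $\VV$. Then $(M,\VV)$ is a \emph{Lie structure at
infinity} on $M_0$. A smooth fiber metric
$g=\langle\cdot,\cdot\rangle$ on $A$ makes $M_0$ a \emph{Riemannian
manifold with a Lie structure at infinity}.
\end{definition}

We fix such data, identify $A|_{M_0}$ with $TM_0$, and write $|\cdot|$
for the norm defined by $g$. A $\CI(M)$-multilinear map on $\VV$ with
values in $\VV$ or in $\CI(M)$ is a smooth section of a tensor bundle
of $A$. Every such tensor is bounded, since $M$ is compact.

\subsection{Differential operators}
The vector fields in $\VV$ and the functions in $\CI(M)$ generate an
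algebra $\Diff(\VV)$ of differential operators. By a partition of
unity, membership in $\Diff(\VV)$ can be checked locally on $M$. A
differential operator between vector bundles over $M$ is
\emph{generated by $\VV$} if, in trivializations near each point of
$M$, it is a matrix with entries in $\Diff(\VV)$. Sums and compositions
of such operators are again generated by $\VV$.

An \emph{$A^*$-valued connection} on a vector bundle $E\to M$ is a
family of linear operators $\nabla_X$ on $\Gamma(E)$, depending
$\CI(M)$-linearly on $X\in\VV$, such that
$\nabla_X(fs)=X(f)s+f\nabla_Xs$. In a local trivialization, $\nabla_X$
is $X$ plus a smooth matrix. Hence $\nabla_X$ is generated by $\VV$.

\section{Bounded geometry}\label{sec.geom}

We first treat curvature and completeness, and then turn to the
injectivity radius.

\subsection{Connections and curvature}
Let $\nabla$ be the Levi-Civita connection of $(M_0,g)$.

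\begin{lemma}\label{lem.curv}
The connection $\nabla$ extends to an $A^*$-valued connection on $A$.
Each $\nabla^kR$ extends to a smooth tensor on $A$ and is therefore
bounded.
\end{lemma}

\begin{proof}
For $X,Y,Z\in\VV$, the right-hand side of Koszul's formula
\begin{multline*}
 2\langle\nabla_XY,Z\rangle
 =X\langle Y,Z\rangle+Y\langle X,Z\rangle-Z\langle X,Y\rangle\\
 +\langle[X,Y],Z\rangle-\langle[X,Z],Y\rangle-\langle[Y,Z],X\rangle
\end{multline*}
is smooth on $M$, because $\VV$ is closed under brackets. Letting $Z$
run through a local orthonormal frame of $A$, we find that
$\nabla_XY\in\VV$. The identities of a connection hold on $M_0$, and by
continuity on $M$. Thus
$R(X,Y)Z=[\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z$ defines a
$\CI(M)$-multilinear map $\VV^3\to\VV$. If $T:\VV^l\to\VV$ is
$\CI(M)$-multilinear, then so is
\[
 (\nabla T)(X,Y_1,\dots,Y_l)=\nabla_X\bigl(T(Y_1,\dots,Y_l)\bigr)
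 -\sum_jT(Y_1,\dots,\nabla_XY_j,\dots,Y_l).
\]
The claim follows by induction on $k$.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem.complete}
The manifold $(M_0,g)$ is complete.
\end{lemma}

\begin{proof}
Put $b=-\sum_H\log x_H$. Any $X\in\VV$ is tangent to each hyperface
$H$, so $X(x_H)$ vanishes on $H$ and $X(x_H)/x_H$ is smooth on $M$.
Hence $db$ extends to a section of $A^*$. It is therefore bounded, and
$b$ is Lipschitz on $(M_0,g)$. The sets $\{b\le C\}\subset M_0$ are
closed in $M$, hence compact. Thus closed bounded subsets of $M_0$ are
compact.
\end{proof}

By the Hopf--Rinow theorem, $\exp_p$ is defined on all of $T_pM_0$ for
every $p\in M_0$.

\subsection{Extending tangent vectors}\label{ss.ext}
We make two choices on $M$. First, cover $M$ by finitely many open sets
$U_\alpha$ over which $A$ has an orthonormal frame. Multiply these
frames by smooth functions $\chi_\alpha$, supported in $U_\alpha$, with
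$\sum\chi_\alpha^2=1$. This gives $Z_1,\dots,Z_m\in\VV$ such that
\begin{equation}\label{eq.frame}
 w=\sum_i\langle w,Z_i(p)\rangle Z_i(p)
 \quad\text{and}\quad
 |w|^2=\sum_i\langle w,Z_i(p)\rangle^2
\end{equation}
for all $p\in M$ and $w\in A_p$.

Second, choose a smooth map $f:M\to\RR^N$ whose differential is
injective at every point of $M$. As components of $f$ one can take the
coordinates of finitely many charts, multiplied by cut-off functions
that equal $1$ on open sets covering $M$. We write $\|\cdot\|$ for the
Euclidean norm on $\RR^N$.

There is now a constant $\Lambda>0$ such that
\begin{align}
 |R(u,v)w|&\le\Lambda^2\,|u|\,|v|\,|w|,\label{eq.R}\\
 \sum_i|\nabla_uZ_i|^2&\le\Lambda^2\,|u|^2,\label{eq.Z}\\
 \sum_i\|d(Z_if)(\xi)\|^2&\le\Lambda^2\,\|df(\xi)\|^2\label{eq.f}
\end{align}
for all $q\in M$, all $u,v,w\in A_q$, and all $\xi\in T_qM$. Indeed,
$R$ and $\nabla Z_i$ are smooth tensors on $A$ by
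Lemma~\ref{lem.curv}. For \eqref{eq.f}, note that the maps $Z_if$ are
smooth on all of $M$, and that $\{\xi\in TM:\|df(\xi)\|=1\}$ is
compact.

Fix $p\in M_0$. For $w\in T_pM_0$ we set
\[
 X_w:=\sum_i\langle w,Z_i(p)\rangle\,Z_i\in\VV .
\]
The coefficients in this sum are constants, and they depend linearly on
$w$. The last assertion of the next lemma is a crude form of Yorke's
period bound \cite{Yorke}.

\begin{lemma}\label{lem.ext}
The vector fields $X_w$ have the following properties.
\begin{enumerate}[\rm (a)]
\item $X_w(p)=w$, and $|\nabla_uX_w|\le\Lambda|u||w|$ for all
$u\in TM_0$.
\item If $\Lambda|w|<1$, then every integral curve $c:[0,1]\to M_0$ of
$X_w$ with $c(0)=c(1)$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq.frame}, \eqref{eq.Z}, and the
Cauchy--Schwarz inequality.

For (b), put $h=f\circ c$. Then $h'=df(c')=(X_wf)\circ c$, and so
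$h''=d(X_wf)(c')$. By \eqref{eq.frame}, \eqref{eq.f}, and the
Cauchy--Schwarz inequality, $\|h''\|\le\Lambda|w|\,\|h'\|$. Since
$\int_0^1h'(s)\,ds=0$, we obtain for every $t\in[0,1]$
\[
 \|h'(t)\|=\Bigl\|\int_0^1\bigl(h'(t)-h'(s)\bigr)\,ds\Bigr\|
 \le\max\|h''\|\le\Lambda|w|\max\|h'\|.
\]
As $\Lambda|w|<1$, this forces $h'=0$. Since $df$ is injective, $c'=0$.
\end{proof}

\subsection{Positive injectivity radius}\label{ss.inj}
Put $r:=1/(20\Lambda)$. This number does not depend on $p$.

\begin{theorem}\label{thm.inj}
For every $p\in M_0$, the map $\exp_p$ is a diffeomorphism from
$\{v\in T_pM_0:|v|<r\}$ onto its image. Thus the injectivity radius of
$(M_0,g)$ is at least $1/(20\Lambda)$.
\end{theorem}

We first check that the fields $X_w$ pull back to almost constant
fields on the larger ball $B:=\{v\in T_pM_0:|v|<5r\}$.

\begin{lemma}\label{lem.lift}
The map $\exp_p$ is a local diffeomorphism on $B$, and the vector
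fields $Y_w(v):=(d_v\exp_p)^{-1}X_w(\exp_pv)$ satisfy
\begin{equation}\label{eq.Y}
 |Y_w(v)-w|\le\tfrac13|w|
 \qquad\text{for all } v\in B,\ w\in T_pM_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in B$, so that $\Lambda|v|<1/4$. Identify the tangent spaces
along $\gamma(t)=\exp_p(tv)$, $0\le t\le1$, with $T_pM_0$ by parallel
transport. The Jacobi field $J(t)=(d_{tv}\exp_p)(tw)$ has $J(0)=0$ and
$J'(0)=w$. By \eqref{eq.R},
\[
 |J''|=|R(J,\gamma')\gamma'|\le\tfrac1{16}|J|.
\]
Taylor's formula gives $|J(t)-tw|\le\frac1{32}\max|J|$, and in
particular $\max|J|\le2|w|$. Taking $t=1$, we see that $D:=d_v\exp_p$
satisfies
\[
 |Dw-w|\le\tfrac1{16}|w|\qquad\text{for all }w .
\]
Hence $D$ is invertible, and $D^{-1}$ has norm at most $16/15$.

By Lemma~\ref{lem.ext}(a), the field $X_w\circ\gamma$ starts at $w$ and
its derivative has length at most $\Lambda|v||w|\le\frac14|w|$. So
$|X_w(\gamma(1))-w|\le\frac14|w|$, and
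\[
 |Y_w(v)-w|=\bigl|D^{-1}\bigl(X_w(\gamma(1))-Dw\bigr)\bigr|
 \le\tfrac{16}{15}\bigl(\tfrac14+\tfrac1{16}\bigr)|w|=\tfrac13|w| .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.inj}]
By Lemma~\ref{lem.lift}, only injectivity remains to be shown. Suppose
that $|v_0|,|v_1|<r$ and $\exp_pv_0=\exp_pv_1$.

Let $K:=\{w\in T_pM_0:|w|\le3r\}$. For $w\in K$, let $z_w$ be the
integral curve of $Y_w$ with $z_w(0)=v_0$. By \eqref{eq.Y} its speed is
at most $4r$. Up to time $1$ it therefore stays in the compact ball
$\{|v|\le|v_0|+4r\}\subset B$. Hence $z_w$ exists on $[0,1]$, and
$z_w(1)$ depends continuously on $w$. Integrating \eqref{eq.Y} along
$z_w$ gives $|z_w(1)-v_0-w|\le r$. The continuous map
\[
 F(w):=w+v_1-z_w(1)
\]
thus satisfies $|F(w)|\le|v_1-v_0|+r\le3r$, so it sends the closed ball
$K$ to itself. By Brouwer's theorem, $F$ has a fixed point $w\in K$,
and for this $w$ we have $z_w(1)=v_1$.

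Now $c=\exp_p\circ z_w$ is an integral curve of $X_w$ with
$c(0)=c(1)$, and $\Lambda|w|\le3/20$. By Lemma~\ref{lem.ext}(b), $c$ is
constant. Since $\exp_p$ is a local diffeomorphism on $B$, the curve
$z_w$ is constant as well. Therefore $v_0=v_1$.
\end{proof}

Lemmas~\ref{lem.curv} and~\ref{lem.complete} and Theorem~\ref{thm.inj}
prove parts (i)--(iii) of Theorem~\ref{thm.main}.

\begin{remark}
Example~\ref{ex.cusp} shows where the compactification enters. There,
the constant combinations of the orthonormal fields $\partial_t$ and
$e^t\partial_\theta$ have property (a) of Lemma~\ref{lem.ext} for a
suitable $\Lambda$, and the proof of Lemma~\ref{lem.lift} applies to
them. Property (b) fails, because $e^t\partial_\theta$ has orbits of
period $2\pi e^{-t}$. In the coordinate $x=e^{-t}$ this field is
$x^{-1}\partial_\theta$, which is not smooth up to $x=0$.
\end{remark}

\section{Geometric operators}\label{sec.op}

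It remains to prove part (iv) of Theorem~\ref{thm.main}. Throughout,
$(e_j)$ is an orthonormal frame of $A$ near a given point of $M$, and
$(e^j)$ is the dual frame.

\subsection{Hodge Laplacians}

\begin{proposition}\label{prop.hodge}
The operators $d$, $d^*$, and $(d+d^*)^2$ on $M_0$ extend to operators
on $\bigwedge^{\bullet}A^*$ that are generated by $\VV$.
\end{proposition}

\begin{proof}
The connection of Lemma~\ref{lem.curv} induces an $A^*$-valued
connection on $\bigwedge^{\bullet}A^*$. On $M_0$ we have the usual
formulas
\[
 d=\sum_je^j\wedge\nabla_{e_j},\qquad
 d^*=-\sum_j\iota_{e_j}\nabla_{e_j}.
\]
Each $\nabla_{e_j}$ is generated by $\VV$, and the exterior and
interior products are bundle maps that are smooth up to the boundary.
\end{proof}

\subsection{Generalized Dirac operators}
A \emph{Clifford module} is a Hermitian vector bundle $W\to M$ with an
$A^*$-valued connection $\nabla^W$ and a smooth Clifford multiplication
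$A\otimes W\to W$. These data are subject to the usual compatibility
conditions, which we shall not need. The \emph{generalized Dirac
operator} of $W$ is $D^W=\sum_je_j\cdot\nabla^W_{e_j}$.

\begin{proposition}\label{prop.dirac}
Every generalized Dirac operator is generated by $\VV$. If $A$ carries
a spin structure, this applies to the classical Dirac operator of
$(M_0,g)$.
\end{proposition}

\begin{proof}
Each $\nabla^W_{e_j}$ is generated by $\VV$, and Clifford
multiplication by $e_j$ is a smooth bundle map. This proves the first
claim. A spin structure on $A$ defines a spinor bundle with Clifford
multiplication over all of $M$. In the trivialization given by a lift
of an oriented frame $(e_j)$, the spin connection of $M_0$ is
\[
 \nabla_X=X+\tfrac14\sum_{j,k}\langle\nabla_Xe_j,e_k\rangle\,
 e_j\cdot e_k\cdot{}
\]
(see \cite[Chapter~II, \S4]{LM}). For $X\in\VV$, the coefficients are
smooth up to the boundary by Lemma~\ref{lem.curv}. These local formulas
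agree on overlaps, because they do so on the dense subset $M_0$. They
therefore define an $A^*$-valued connection, and the first claim
applies.
\end{proof}

Propositions~\ref{prop.hodge} and~\ref{prop.dirac} give part (iv), and
Theorem~\ref{thm.main} is proved.

\end{document}
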